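\documentclass[12pt,journal,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Br}{Br}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\D}{{\mathcal{D}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\ff}{{\mathfrak{f}}}

\begin{document}

\title{A Short Proof of the Discriminant Bound for MIMO Lattices from
Division Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given for the theorem of Hollanti, Lahtonen, Ranto, and
Vehkalahti that the smallest discriminant of a central division algebra of
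index $n$ over a totally complex number field is $(P_1P_2)^{n(n-1)}$, where
$P_1$ and $P_2$ are the two smallest prime ideals of the center. The
discriminant is written as a product of $n-1$ factors, one for each
nontrivial tensor power of the algebra. Every such power ramifies at two or
more primes, and the bound follows with no case analysis. The same product
identifies the extremal algebras and also handles centers with real primes.
\end{abstract}

\section{Overview}
\label{overview}

A space-time block code for $n$ transmit antennas is often carved out of a
lattice of complex $n\times n$ matrices. Its error performance is governed by
the determinants of the differences of codewords \cite{TSC}. Division
algebras supply lattices in which every nonzero matrix is invertible
\cite{SRS}. An order in a division algebra with an imaginary quadratic center
even has minimum determinant one, the Golden code \cite{BRV} being the best
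known example up to scaling. Among such lattices the densest are preferred.

Hollanti, Lahtonen, Ranto, and Vehkalahti \cite{HLRV} showed that, for a fixed
center and index, the density of an order is determined by its discriminant.
They then found the least possible value. Their Main Theorem
\cite[Theorem 3.2]{HLRV} says that over a totally complex field it is
$(P_1P_2)^{n(n-1)}$, where $P_1,P_2$ are the two prime ideals of least norm.

Their proof uses textbook results to turn the question into an optimization
problem for Hasse invariants, and solves that problem by cases. An estimate of
exponents excludes four or more ramified primes. With three ramified primes
there are two subcases. If some local index is a prime power, two invariants
are selected by comparing their denominators and are merged, and one checks
that this keeps the index and lowers the discriminant. Otherwise all three
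local indices are at least $6$, and a second estimate applies.

We start from the same textbook results and replace the whole optimization by
one identity. Let $\ff(\alpha)$ be the product of the prime ideals at which a
Brauer class $\alpha$ ramifies. A division algebra $\A$ of index $n$ and class
$\alpha$ has discriminant
\[
d(\A)=\bigl(\ff(\alpha)\,\ff(2\alpha)\cdots\ff((n-1)\alpha)\bigr)^n .
\]
Each of the $n-1$ ideals in the parentheses has at least two prime factors, so
none is smaller than $P_1P_2$. This is the bound. The number of ramified
primes and the factorizations of the local indices play no role.

The idea of summing over the characters of a cyclic group is classical, and we
have borrowed it. The identity is modeled on the conductor--discriminant
formula of Artin and Hasse \cite[Ch.~VII, (11.9)]{N}. Its unweighted
consequence $\sum_P(n-n/m_P)\ge 2(n-1)$ for the local indices $m_P$ is the
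Riemann--Hurwitz inequality for a cyclic cover of the sphere. That is a
special case of a theorem of Ree \cite{Ree}, and Scott's inequality
\cite{Scott} gives it one representation at a time. What we add is the use of
this device for Brauer classes, where it also keeps track of the norms of the
primes.

The bound is treated again in the theses of Vehkalahti \cite{V} and Lehtil\"a
\cite{L}. The former also covers centers with real primes; see
\cite[Theorem 12.3]{VHO} and \cite[Theorem 5.1]{LSV} for statements. Our
comparison above is with the proof in \cite{HLRV}, as we have not examined the
proofs in the two theses. We know of no earlier proof along the present lines.

Section \ref{CA} states the three standard facts that we use. Section \ref{DB}
contains the identity, the proof of the Main Theorem, and its consequences for
MIMO lattices. Real primes are added in Section \ref{Real}.

\section{Brauer groups, orders, and discriminants}
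\label{CA}

Throughout, $F$ is a number field with ring of integers $\OO_F$, and prime
ideals are nonzero. Ideals are compared by their norms $N(I)=[\OO_F:I]$. We
fix distinct prime ideals $P_1,P_2$ such that $N(P_1)\le N(P_2)\le N(P)$ for
every other prime ideal $P$. Ties may be broken in any way.

The Brauer group $\Br(F)$ is written additively. Each class contains a unique
central division $F$-algebra $\A$, up to isomorphism, and the {\it index} of
$\A$ and of its class is $n=\sqrt{[\A:F]}$. If $\alpha$ is the class of $\A$,
then $k\alpha$ is the class of $\A^{\otimes k}$. A class $\alpha$ has a {\it
Hasse invariant} $h_P(\alpha)\in\Q/\Z$ at each finite or real prime $P$, and
it {\it ramifies} at $P$ if $h_P(\alpha)\ne0$. The order $m_P$ of
$h_P(\alpha)$ is the {\it local index}. A totally complex field has no real
primes.

\begin{definition}
The {\it discriminant} $d(\Lambda)$ of an $\OO_F$-order $\Lambda$ in $\A$ is
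the ideal generated by the elements $\det(tr(x_ix_j))_{i,j=1}^{n^2}$, where
$x_1,\ldots,x_{n^2}\in\Lambda$ and $tr$ is the reduced trace. The discriminant
$d(\A)$ of the algebra is the common discriminant of its maximal orders.
\end{definition}

We need the following three facts from Reiner's book \cite{R}.

\begin{itemize}
\item[(A)] {\it The exact sequence of Brauer groups} \cite[(32.13)]{R}. The
map $\alpha\mapsto(h_P(\alpha))_P$ is an injective homomorphism. Its image
consists of the families that have finitely many nonzero terms, have sum zero,
and take values in $\{0,1/2\}$ at the real primes.

\item[(B)] {\it Index equals order} \cite[Theorem 32.19]{R}. The index of a
class is its order in $\Br(F)$.

\item[(C)] {\it The discriminant formula} \cite[Theorem 32.1]{R}. A central
division algebra $\A$ of index $n$ has
\[
d(\A)=\prod_{P\ \mathrm{finite}}P^{\,n(n-n/m_P)} .
\]
\end{itemize}

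These are also the inputs of \cite{HLRV}. None of them compares the
discriminants of different algebras.

\section{Discriminant bound}
\label{DB}

\begin{definition}
For $\alpha\in\Br(F)$, let $\ff(\alpha)$ be the product of the prime ideals
$P$ of $\OO_F$ with $h_P(\alpha)\ne0$.
\end{definition}

\begin{proposition}
\label{product}
Let $\A$ be a central division algebra of index $n$ over a number field, and
let $\alpha$ be its class. Then
\begin{equation}
\label{eq:product}
d(\A)=\prod_{k=1}^{n-1}\ff(k\alpha)^n .
\end{equation}
\end{proposition}

\begin{proof}
A prime ideal $P$ divides $\ff(k\alpha)$ exactly when $k\,h_P(\alpha)\neq0$,
that is, when $m_P\nmid k$. Since $n\alpha=0$, we have $m_P\mid n$, so this
happens for $n-n/m_P$ of the values $k=1,\ldots,n-1$. Hence $P$ has exponent
$n(n-n/m_P)$ on the right, in agreement with (C).
\end{proof}

\begin{thm}[Main Theorem]
\label{main}
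Let $F$ be totally complex and let $n\ge1$. Every central division $F$-algebra
$\A$ of index $n$ satisfies
\[
N(d(\A))\ge N(P_1P_2)^{n(n-1)},
\]
and there is one with $d(\A)=(P_1P_2)^{n(n-1)}$.
\end{thm}

\begin{proof}
Let $\alpha$ be the class of $\A$ and let $1\le k\le n-1$. Then $k\alpha\ne0$
by (B). By (A) the invariants of $k\alpha$ are not all zero but have sum zero,
so at least two of them are nonzero. Thus $N(\ff(k\alpha))\ge N(P_1P_2)$, and
\eqref{eq:product} gives the inequality.

By (A) there is a class with invariants $1/n$ at $P_1$, $-1/n$ at $P_2$, and
zero elsewhere. It has order $n$, so its division algebra has index $n$ by (B)
and discriminant $(P_1P_2)^{n(n-1)}$ by (C).
\end{proof}

The proof of the theorem is now complete. The rest of the paper illustrates
and extends it.

\begin{exam}
Let $n=6$, and let $\alpha$ have invariants $1/2$, $1/3$, $1/6$ at three prime
ideals $Q_1,Q_2,Q_3$. For $k=1,\ldots,5$ the ideals $\ff(k\alpha)$ are
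\[
Q_1Q_2Q_3,\qquad Q_2Q_3,\qquad Q_1Q_3,\qquad Q_2Q_3,\qquad Q_1Q_2Q_3 .
\]
None is smaller than $P_1P_2$. The sixth power of their product is the
discriminant $Q_1^{18}Q_2^{24}Q_3^{30}$.
\end{exam}

The case of equality can be read off from the factor $k=1$.

\begin{corollary}
\label{equality}
Let $F$ be totally complex and let $n\ge2$. A central division $F$-algebra of
index $n$ attains the bound if and only if it ramifies at exactly two primes,
and these have norms $N(P_1)$ and $N(P_2)$. Its nonzero invariants are then
$a/n$ and $-a/n$ with $(a,n)=1$.
\end{corollary}

\begin{proof}
Equality forces $N(\ff(\alpha))=N(P_1P_2)$. A product of three or more
distinct prime ideals has larger norm. Two distinct prime ideals with
$N(Q_1)\le N(Q_2)$ satisfy $N(Q_i)\ge N(P_i)$ for $i=1,2$, so the norms are as
stated. Conversely, if there are just two nonzero invariants, they are
opposite by (A) and have order $n$ by (B). Now apply (C).
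\end{proof}

Let $\omega=(-1+\sqrt{-3})/2$. The least norms of prime ideals are $2,5,5,9$
in $\Z[i]$ and $3,4,7,7$ in $\Z[\omega]$. Hence for $n\ge2$ there are exactly
$2\varphi(n)$ extremal algebras over $\Q(i)$ and $\varphi(n)$ over
$\Q(\omega)$, up to isomorphism over the center. We also recover the density
bounds of \cite{HLRV}.

\begin{corollary}[Density bounds]
Let $\Lambda$ be an $\OO_F$-order in a cyclic division algebra of index $n$
with center $F$, viewed as a lattice through the standard matrix
representation. The volume $m(\Lambda)$ of its fundamental parallelotope
satisfies
\[
m(\Lambda)\ge
\begin{cases}
10^{n(n-1)/2}&\text{if }F=\Q(i),\\
(\sqrt3/2)^{n^2}\,12^{n(n-1)/2}&\text{if }F=\Q(\omega).
\end{cases}
\]
\end{corollary}

\begin{proof}
For $\OO_F=\Z[\theta]$ one has
$m(\Lambda)=|\Im\theta|^{n^2}N(d(\Lambda))^{1/2}$ by
\cite[Section II]{HLRV}. The order $\Lambda$ lies in a maximal order, whose
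discriminant divides $d(\Lambda)$. Apply Theorem \ref{main} with
$N(P_1P_2)=10$ or $12$.
\end{proof}

\begin{remark}
Of the three inputs only (A) is a deep global result. For the reader who
wishes to check this, we recall the standard derivations of the other two.

For (B), let $F$ be totally complex and let $\alpha\neq0$ have order $e$. Over
any field $e$ divides the index. Choose $a\in\OO_F$ with valuation one at
every prime dividing $\ff(\alpha)$. The polynomial $x^e-a$ is Eisenstein at
these primes, so $L=F(a^{1/e})$ has degree $e$, and local degree $e$ at each
of them. Extension of scalars multiplies an invariant by the local degree.
Hence all invariants of $\alpha$ vanish over $L$, and $L$ splits $\alpha$ by
(A). The index therefore divides $e$.

Formula (C) is local. The completion of $\A$ at $P$ is
$\mathcal{M}_\kappa(\D)$, where $\D$ is a division algebra of index $m=m_P$
and $\kappa=n/m$. The maximal order of $\D$ is
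$\Delta=\bigoplus_{i=0}^{m-1}u^i\OO_W$, where $W$ is the unramified extension
of degree $m$ and $u^m=\pi$ is a prime element of the center
\cite[Section 14]{R}. The reduced trace pairs $u^i\OO_W$ with $u^j\OO_W$ only
when $m\mid i+j$. This pairing is unimodular for $i=0$, and is $\pi$ times a
unimodular one for the other $m-1$ values of $i$. Thus
$d(\Delta)=(\pi)^{m(m-1)}$. The maximal orders of $\mathcal{M}_\kappa(\D)$ are
conjugate to $\mathcal{M}_\kappa(\Delta)$ \cite[Section 17]{R}, where the
trace pairs the $(s,t)$ entry only with the $(t,s)$ entry. So the exponent of
$P$ is $\kappa^2m(m-1)=n(n-n/m)$.
\end{remark}

\section{Centers with real primes}
\label{Real}

Proposition \ref{product} holds over every number field. Real primes can
absorb ramification without contributing to the discriminant, but they can
make at most one factor of \eqref{eq:product} smaller than $(P_1P_2)^n$. This
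gives a short treatment of the case studied in \cite{V}.

\begin{thm}
\label{real}
Let $F$ have $r_1$ real primes. The smallest discriminant of a central
division $F$-algebra of index $n$ is
\[
\begin{cases}
(P_1P_2)^{n(n-1)}&\text{if }r_1=0\text{ or }n\not\equiv2\pmod4,\\
P_1^{n(n-1)}P_2^{n(n-2)}&\text{if }r_1=1\text{ and }n\equiv2\pmod4,\\
(P_1P_2)^{n(n-2)}&\text{if }r_1\ge2\text{ and }n\equiv2\pmod4.
\end{cases}
\]
\end{thm}

\begin{proof}
Let $\alpha$ have order $n$. Suppose that $1\le k\le n-1$ and that
$\ff(k\alpha)$ has fewer than two prime factors. The nonzero class $k\alpha$
has at least two nonzero invariants, so it ramifies at a real prime. Hence
$r_1\ge1$ and $k$ is odd. The class $2k\alpha$ is unramified at the real
primes and has at most one nonzero invariant, so it is zero by (A). Therefore
$k=n/2$ and $n\equiv2\pmod4$.

Thus $N(\ff(k\alpha))\ge N(P_1P_2)$ for all $k$, except possibly for $k=n/2$
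in the last two cases. If $r_1=1$, that class still ramifies at a finite
prime, so $N(\ff(k\alpha))\ge N(P_1)$. If $r_1\ge2$, we use
$N(\ff(k\alpha))\ge1$. Now \eqref{eq:product} gives the three lower bounds.

The first is attained as in Theorem \ref{main}. For the others write $n=2m$
with $m$ odd. If $r_1=1$, take the invariants $1/2-1/m$ at $P_1$, $1/m$ at
$P_2$, and $1/2$ at the real prime. If $r_1\ge2$, take $-1/m$ at $P_1$, $1/m$
at $P_2$, and $1/2$ at two real primes. Both families have sum zero in
$\Q/\Z$ and order $n$. Their local indices at $(P_1,P_2)$ are $(n,m)$ and
$(m,m)$ respectively, so (C) gives the stated discriminants.
\end{proof}

\begin{remark}
In the arXiv version of \cite[Theorem 5.1]{LSV} the lower bound in the third
case appears with the exponent $m(m-1)$, where $n=2m$. With the discriminant
defined as in Section \ref{CA}, the sharp exponent is $n(n-2)=4m(m-1)$.
\end{remark}

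\section{Concluding remarks}
\label{conclusion}

Each part of the formula $(P_1P_2)^{n(n-1)}$ has its own source. Two primes
appear because the Hasse invariants sum to zero. The factor $n-1$ counts the
nonzero multiples of the Brauer class, and the factor $n$ comes from the local
discriminant formula.

Some global input such as (A) is unavoidable. Theorem \ref{main} implies that
every nonzero Brauer class over a totally complex field ramifies somewhere,
which is the Albert--Brauer--Hasse--Noether theorem for such fields. Like the
original proof, ours specifies the extremal algebras only by their invariants.
For explicit cyclic presentations and maximal orders we refer to \cite{HLRV}.

\end{document}
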